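\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{I_d}
\newcommand{\Tmix}{T_{\rm mix}}

\title[Entropy decay and mixing times for BPS]
      {Entropy decay without a remainder and sharp mixing times
       for the bouncy particle sampler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the bouncy particle sampler with refreshment rate \(\gamma\) for an \(m\)-strongly convex potential on \(\mathbb R^d\) with condition number \(\kappa\). We prove an entropy estimate with the \(L^2\) rate \((d/\gamma+\gamma/m)^{-1}\), with no additive remainder and no bound on the initial density. Large values of the density cause only an explicit delay. For bounded \(\kappa\), the worst-case time to pass from initial R\'enyi divergence \(R\) to relative entropy \(\delta\) has the exact order
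\[
 \sqrt{R/m}+(d/\gamma+\gamma/m)\log(R/\delta),
\]
in every dimension and for every \(\gamma\). For arbitrary \(\kappa\), a Gaussian cold start needs time \(O(\sqrt{d/m}\log(d\kappa/\delta))\) and \(O(d\sqrt\kappa\log(d\kappa/\delta))\) expected gradient queries. If \(\kappa\ge2\) and \(\kappa/\delta\) is at most polynomial in \(d\), no constant refreshment rate improves the order of this time.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:setting}
We estimate the relative entropy of the bouncy particle sampler (BPS) from an arbitrary initial law of finite entropy. Lu and Luo~\cite{LuLuoEntropy} treated initial densities bounded by \(M\), up to an additive error \(\delta\), with a rate that deteriorates as \(M\) or \(1/\delta\) grows. We remove the density bound and the additive error, and obtain a rate that does not depend on the initial law. We also prove lower bounds. For bounded condition number, they match the upper bound jointly in the dimension, the refreshment rate, the initial divergence, and the accuracy.

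Let \(d\ge1\), and let \(U\in C^2(\mathbb R^d)\) satisfy
\[
 m\Id\preceq\nabla^2U\preceq L\Id,\qquad \min U=U(0)=0,
\]
where \(0<m\le L<\infty\). Put \(\kappa=L/m\). The equilibrium law is \(\pi=\pi_x\otimes\varphi_d\), with \(\pi_x\propto e^{-U}\) and \(\varphi_d=N(0,\Id)\). Let \(n=\nabla U/|\nabla U|\), with an arbitrary unit vector as its value at the origin, and let \(\Pi_v\) be integration in \(v\) against \(\varphi_d\). BPS with refreshment rate \(\gamma>0\) is the Markov process generated by
\[
 \mathcal Lf=v\cdot\nabla_xf
 +(v\cdot\nabla U)_+\bigl[f(x,v-2(v\cdot n)n)-f(x,v)\bigr]
 +\gamma(\Pi_vf-f).
\]
Its law at time \(t\) is denoted by \(\mu_t=g_t\pi\). We write the relative entropy as the integral of a nonnegative density,
\[
 \Ent_\pi(g)=\KL(g\pi\|\pi)=\int\Phi(g)\dd\pi,
 \qquad\Phi(y)=y\log y-y+1.
\]
The letters \(c,C\) stand for positive universal constants, which may change between occurrences. Our estimate involves the rate and the delay
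\begin{equation}\label{eq:rate-delay}
 \begin{gathered}
 \lambda=\frac\gamma D,\qquad D=d+\frac{\gamma^2}m,\\
 \tau(R)=\min\left\{\frac R\gamma,\
   \sqrt{\frac Rm}+\frac{\kappa d}\gamma
   \log\Bigl(1+\frac R{\kappa d}\Bigr)\right\}.
 \end{gathered}
\end{equation}

\begin{theorem}[Entropy decay without a remainder]\label{thm:master}
For every \(\gamma>0\), every probability density \(g_0\) of finite entropy, and every \(t\ge0\),
\begin{equation}\label{eq:master}
 \Ent_\pi(g_t)\le C\int\Phi(g_0)\,
 \exp\!\Bigl[-\lambda\bigl(ct-\tau(\log_+g_0)\bigr)_+\Bigr]\dd\pi.
\end{equation}
\end{theorem}

Thus the contribution of the region \(\{g_0\approx e^R\}\) decays at rate \(c\lambda\) after a time of order \(\tau(R)\). For comparison, \cite[Theorem~1.1]{LuLuoEntropy} states that, if \(g_0\le M\) and \(0<\delta\le1/2\), then
\begin{equation}\label{eq:lu-luo}
 \Ent_\pi(g_t)\le2\exp\!\left[-\frac{c\gamma t}{D+\log M+\log(1/\delta)}\right]
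 \Ent_\pi(g_0)+\delta.
\end{equation}
Under the same assumption, the first entry of the minimum in~\eqref{eq:rate-delay}, which does not involve \(\kappa\), already gives
\begin{equation}\label{eq:bounded}
 \Ent_\pi(g_t)\le CM^{1/D}e^{-c\lambda t}\Ent_\pi(g_0).
\end{equation}
Take \(C\ge2\) here. Since entropy is nonincreasing, the factor multiplying \(\Ent_\pi(g_0)\) may be raised to the power \(\log2/\log(CM^{1/D})\). The result is~\eqref{eq:lu-luo} with both terms containing \(\delta\) deleted.

Let \(\Tmix(R,\delta)\) be the infimum of the times \(t\) such that \(\Ent_\pi(g_t)\le\delta\) for all initial laws with R\'enyi divergence \(\log\int g_0^2\dd\pi\le R\). This class contains all densities bounded by \(e^R\).

\begin{corollary}[Mixing time]\label{cor:mixing}
For \(\gamma>0\), \(R\ge1\), and \(0<\delta\le1/2\),
\begin{equation}\label{eq:upper}
 \Tmix(R,\delta)\le C\left[\tau(R)
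 +\Bigl(\frac d\gamma+\frac\gamma m\Bigr)\log\frac R\delta\right].
\end{equation}
\end{corollary}

\begin{corollary}[Cold start and gradient queries]\label{cor:cold}
Let \(\mu_0=N(0,L^{-1}\Id)\otimes\varphi_d\) and \(0<\delta\le1/2\). Put
\[
 \ell=\log\frac{4(1+d\log\kappa)}\delta,\qquad
 \Lambda=\sqrt{\ell(\ell+\log\kappa)}\le C\log\frac{d\kappa}\delta.
\]
With \(\gamma=\sqrt{dm}\,\Lambda/\ell\), we have \(\KL(\mu_T\|\pi)\le\delta\) at time \(T=C\sqrt{d/m}\,\Lambda\). Windowed thinning~\cite{LuLuoThinning} simulates the process up to this time with at most \(Cd\sqrt\kappa\,\Lambda\) expected gradient queries. With the fixed rate \(\gamma=\sqrt{dm}\), both statements hold with \(\log(d\kappa/\delta)\) in place of \(\Lambda\).
\end{corollary}

The corresponding bounds in~\cite{LuLuoEntropy} have the factor \(\ell\sqrt{\log(e\kappa)+\log(1/\delta)/d}\) in place of \(\Lambda\). The next theorem concerns a potential that satisfies our assumptions for every \(L\ge m\).

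\begin{theorem}[Lower bounds]\label{thm:lower}
Let \(U(x)=m|x|^2/2\). For all \(d\ge1\), \(\gamma>0\), \(R\ge C\), and \(0<\delta\le1/2\),
\begin{equation}\label{eq:lower}
 \Tmix(R,\delta)\ge c\left[\sqrt{\frac Rm}
 +\Bigl(\frac d\gamma+\frac\gamma m\Bigr)\log\frac R\delta\right].
\end{equation}
This remains true if only initial densities bounded by \(e^R\) are admitted. Moreover, if \(d\ge C\) and \(L\ge2m\), then for every \(\gamma>0\) the cold start of Corollary~\ref{cor:cold} satisfies \(\KL(\mu_t\|\pi)\ge1\) for \(t\le c\sqrt{d/m}\log d\).
\end{theorem}

For bounded \(\kappa\), the bounds~\eqref{eq:upper} and~\eqref{eq:lower} agree up to a constant over the whole range of the other parameters. They also agree, uniformly in \(\kappa\), if \(R\le Cd\log(R/\delta)\) or if \(\gamma^2\ge cm\min\{R,\kappa d\}\). We have not determined the worst-case order in the remaining range, where \(\kappa\) and \(R/d\) are both large and refreshment is slow. In particular, we do not know whether \(\kappa\) can be replaced by \(1\) in~\eqref{eq:rate-delay}.

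The proof of Theorem~\ref{thm:master} follows the height of the density. We show that, in a time of order \(1/\lambda\), a fixed fraction of the mass moves to a much lower height. A transport inequality gives this conclusion unless the particle spends most of its time at high potential and with little uphill velocity. In that case we find events on path space that have probability bounded below, but are exponentially rare for the stationary process conditioned on its endpoint. One such event is a large number of long downhill flights. It detects the entropy dissipated by the bounce mechanism, which~\cite{LuLuoEntropy} does not use, and it produces the term \(\sqrt{R/m}\). At heights below \(e^{CD}\) we use~\eqref{eq:lu-luo} with \(\delta=1/2\), and at bounded heights we use \(L^2\) decay.

\subsection{Related works}
BPS was introduced in~\cite{PetersDeWith,BVD}. Its \(L^2\) hypocoercivity was established in~\cite{ADNR}, and the explicit rate \(c\lambda\) is due to Lu and Wang~\cite{LuWang}. Monmarch\'e and Wang~\cite{MonmarcheWang} showed that the finite speed of the particle rules out uniform entropy contraction, so an unbounded delay in~\eqref{eq:master} is unavoidable.

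Apart from~\cite{LuLuoEntropy}, the closest result is the R\'enyi estimate of Lu and Luo~\cite{LuLuoRenyi}, which also covers nonconvex targets and other samplers. In our setting, it gives decay of the R\'enyi divergence of order two at a rate of order
\[
 \frac\gamma{\gamma^2/m+\min\{dR,\,R+\kappa d\}},\qquad R\ge1.
\]
With \(\gamma\) tuned to \(R\), their mixing time grows like \(\sqrt{R\log R}\), and they prove that this is optimal for the R\'enyi divergence when \(d=1\). Corollary~\ref{cor:mixing} shows that relative entropy, and hence total variation, needs only order \(\sqrt R\), for every fixed \(\gamma\). Our query bounds concern BPS itself; modified algorithms such as that of~\cite{ProximalBPS} are a separate question.

On the side of lower bounds, Eberle and L\"orler~\cite{EberleLorler} limit the acceleration of any lift to a square root, a bound that does not see the dimension. The scaling limits of Bierkens, Kamatani, and Roberts~\cite{BKR} identify the radius as the slow variable for Gaussian targets as \(d\to\infty\). Theorem~\ref{thm:lower} makes this nonasymptotic and uniform in \(\gamma\). Its proof also shows that the factor \(d^{-1/2}\) in the optimized rate of~\cite{LuWang} cannot be removed.

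Several ingredients are borrowed. The second variation of the Wasserstein distance was brought to entropy hypocoercivity by Lu~\cite{Lu} and put in space-time form by Li and Lu~\cite{LiLu}. Its application to BPS, with the one-sided velocity moment and the Gaussian smoothing, is from~\cite{LuLuoEntropy}. Downhill flights appear in the fluid limits of~\cite{ABKR}. Our iteration over heights is modeled on the arguments of Lov\'asz and Simonovits~\cite{LovaszSimonovits} and Lov\'asz and Kannan~\cite{LovaszKannan}.

\subsection*{Organization}
Section~\ref{sec:prelim} lists the known estimates that we use. Section~\ref{sec:drop} proves that the height of the density decreases. Theorem~\ref{thm:master} and its corollaries follow in Section~\ref{sec:closure}, and Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Appendix~\ref{sec:variation} justifies the second variation formula.

\section{Preliminaries}\label{sec:prelim}
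Write \(Z_t=(X_t,V_t)\) for the process and \(\mathcal P_t\) for its semigroup. We use \(\PP,\E\) for the initial law \(\mu_0\), and \(\PP_\pi,\E_\pi\) for the initial law \(\pi\). Unmarked norms and inner products are those of \(L^2(\pi)\). Densities evolve by the adjoint semigroup:
\[
 g_t=\mathcal P_t^*g_0,\qquad
 (\mathcal P_t^*f)(Z_t)=\E_\pi[f(Z_0)\mid Z_t].
\]
Hence constant upper and lower bounds on \(g_0\) persist, and the integral of a convex function of \(g_t\) is nonincreasing. The velocity reversal \(\mathsf Vf(x,v)=f(x,-v)\) satisfies \(\mathcal P_t^*=\mathsf V\mathcal P_t\mathsf V\); see the forward equation in~\cite[Section~2]{LuLuoEntropy}.

Let \(f\in L^2(\pi)\) have mean zero, and put \(f_t=\mathcal P_t^*f\). By~\cite[Theorem~1 and its proof]{LuWang} and velocity reversal,
\begin{gather}
 \|f_t\|\le Ce^{-c\lambda t}\|f\|,\label{eq:L2}\\
 \|f_t\|^2+2\gamma\int_s^t\|f_r-\Pi_vf_r\|^2\dd r\le\|f_s\|^2,
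 \qquad s\le t.\label{eq:energy}
\end{gather}
Split the entropy as \(\Ent_\pi=\Ent_x+\Ent_v\), where \(\Ent_x(g)=\Ent_\pi(\Pi_vg)\). Then \(\Ent_v(g)\) is the mean entropy, relative to \(\varphi_d\), of the velocity given the position. For bounded \(g_0\), \cite[Proposition~3.1]{LuLuoEntropy} gives
\begin{equation}\label{eq:dissipation}
 \gamma\int_0^\infty\Ent_v(g_t)\dd t\le\Ent_\pi(g_0).
\end{equation}
We need two properties of the target:
\begin{equation}\label{eq:target}
 W_2^2(\nu,\pi_x)\le\frac2m\KL(\nu\|\pi_x),\qquad
 \int e^{U/2}\dd\pi_x\le2^d.
\end{equation}
The first is Talagrand's inequality~\cite{OttoVillani}. The second follows from \(U(2x)\ge2U(x)\) by a change of variables, as in~\cite{LuLuoEntropy}.

By entropy duality we mean the inequality \(\int F\dd\nu\le\KL(\nu\|\nu')+\log\int e^F\dd\nu'\). Define
\[
 b(x,v)=2(v\cdot n)_+^2,\qquad\sigma=(1-b)_+.
\]
The bounce part of \(\mathcal L\), applied to the function \(v\), equals \(-b\nabla U\). If \(g\le e^R\) is a probability density and \(R\ge1\), then
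\begin{equation}\label{eq:moments}
 \begin{gathered}
 \int|v|^2g\dd\pi\le4\Ent_v(g)+2d,\qquad
 \int bg\dd\pi\le8\Ent_v(g)+3,\\
 \int b^2g\dd\pi\le CR^2.
 \end{gathered}
\end{equation}
The first two bounds are entropy duality at fixed \(x\), for \(|v|^2/4\) and \(b/8\). The third follows from \(\int e^{b/8-R}g\dd\pi\le\sqrt2\).

\section{Lowering the height of the density}\label{sec:drop}
Define
\[
 q(R)=\max\left\{1,\ \min\Bigl\{\frac R{\kappa d},\frac{\sqrt{mR}}\gamma\Bigr\}\right\}.
\]
Up to a constant, this will be the decrease of the log-density per refreshment at a large height \(e^R\). The function \(q\) is nondecreasing, and \(q(2R)\le2q(R)\). Since \(1/q(r)\) is at most \(1\) and at most \(2\kappa d/(\kappa d+r)+\gamma/\sqrt{mr}\), we have
\begin{equation}\label{eq:q-tau}
 \int_0^R\frac{\dd r}{\gamma q(r)}\le2\tau(R).
\end{equation}

\begin{proposition}[Decrease of the height]\label{prop:drop}
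There are universal constants \(c_0\in(0,1)\) and \(K_0,R_0\ge2\) with the following property. Let \(T\ge K_0/\lambda\), and put
\[
 \Delta(R)=c_0\min\{R,\gamma Tq(R)\}.
\]
If \(R\ge R_0\) and \(g_0\le e^R\) is a probability density, then
\begin{equation}\label{eq:drop}
 \int\min\bigl\{g_T,e^{R-\Delta(R)}\bigr\}\dd\pi\ge c_0.
\end{equation}
\end{proposition}

Subsection~\ref{subsec:transport} describes the solutions whose entropy stays close to \(R\). Subsection~\ref{subsec:events} treats these solutions on path space and proves the proposition.

\subsection{A space-time entropy inequality}\label{subsec:transport}
We use the transport argument of~\cite{Lu,LuLuoEntropy}, but give the log-determinant a weight that depends on the position. The coefficient of the velocity entropy is then of order \(d\), however large the density is.

\begin{proposition}[Space-time inequality]\label{prop:spacetime}
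Let \(R\ge1\), \(g_0\le e^R\), and \(T\ge2/\lambda\). For each of the two functions \(\Gamma=R\sigma\) and \(\Gamma=\min\{U,R\}\),
\begin{equation}\label{eq:spacetime}
 \Ent_\pi(g_T)\le\frac1T\int_0^T\E\,\Gamma(Z_t)\dd t
 +\frac R{100}+Cd+\frac{CR}{\sqrt{\lambda T}}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that \(g_0\) has a positive lower bound, since we can apply the result to \(\alpha+(1-\alpha)g_0\) and let \(\alpha\downarrow0\).

Let \(Y_t=X_t+\sqrt\varepsilon\,G\), with \(G\) an independent standard Gaussian vector, and let \(\rho=\rho_t\) be the Lebesgue density of \(Y_t\). Conditionally on \(Y_t=y\), let \(u\) and \(\Sigma\) be the mean and covariance of \(V_t\), and let \(k\) be its entropy relative to \(\varphi_d\). Convexity of entropy gives \(\int\rho k\le\Ent_v(g_t)\). Set
\[
 B(y)=\E[b(Z_t)\mid Y_t=y],\qquad
 F(y)=\E[b(Z_t)\nabla U(X_t)\mid Y_t=y].
\]
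Let \(S\) be the Brenier map~\cite{Brenier} from \(\rho\) to \(\pi_x\), let \(J\) be its almost everywhere derivative, and put \(\xi=y-S\) and \(W(t)=\frac12W_2^2(\rho_t,\pi_x)\). By Lemma~\ref{lem:variation}, \(W\) is semiconcave, and for almost every \(t\),
\begin{equation}\label{eq:variation}
 \begin{gathered}
 W'=\int\rho\,\xi\cdot u,\\
 W''+\gamma W'\le\int\rho\bigl[|u|^2+\tr\Sigma-\tr(\Sigma J)-F\cdot\xi\bigr].
 \end{gathered}
\end{equation}
Below, \(o(1)\) denotes a quantity that vanishes as \(\varepsilon\downarrow0\), uniformly in \(t\). By~\eqref{eq:target} and~\eqref{eq:moments},
\begin{equation}\label{eq:smoothing}
 \|\xi\|_{L^2(\rho)}\le\sqrt{2R/m}+\sqrt{\varepsilon d},\qquad
 \|F-B\nabla U\|_{L^2(\rho)}\le CRL\sqrt{\varepsilon d}.
\end{equation}
Also \(-\nabla U\cdot\xi\le U(S)-U\), by convexity. Therefore \(W''+\gamma W'\le\int\rho Q+o(1)\), where
\[
 Q=|u|^2+\tr\Sigma-\tr(\Sigma J)+B\,[U(S)-U].
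\]

\emph{Pointwise estimate.} Put \(h=\log(\rho/\pi_x)\). The Monge--Amp\`ere equation~\cite[Theorem~4.4]{McCann} says that, almost everywhere, \(J\succ0\) and
\[
 \log\det J=h+U(S)-U.
\]
Since \(\rho(y)\le e^R\,\E\,\pi_x(y-\sqrt\varepsilon G)\) and \(U\) lies above its tangent planes,
\begin{equation}\label{eq:h-upper}
 h\le R+\frac\varepsilon2|\nabla U|^2.
\end{equation}
Gaussian laws maximize differential entropy at fixed covariance, so
\[
 2k\ge|u|^2+\tr\Sigma-d-\log\det\Sigma\ge|u|^2.
\]
Together with \(\tr(\Sigma J)\ge d+\log\det\Sigma+\log\det J\), this shows that the first three terms of \(Q\) sum to at most \(2k-\log\det J\). Their sum is also at most \(|u|^2+\tr\Sigma\). Average the two bounds with weights \(\beta\) and \(1-\beta\), where \(\beta=\beta(y)\in[0,1]\). As \(U\ge0\), we get
\begin{align*}
 Q&\le|u|^2+\tr\Sigma+2k-\beta h+(B-\beta)[U(S)-U]\\
  &\le|u|^2+\tr\Sigma+2k-h+B\,U(S)
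      +\bigl\{(1-\beta)h+(\beta-B)_+U\bigr\}.
\end{align*}
We bound the braces with~\eqref{eq:h-upper}. For \(\beta=\min\{B,1\}\), they are at most \(R(1-B)_++\varepsilon|\nabla U|^2/2\), and \((1-B)_+\le\E[\sigma(Z_t)\mid Y_t=y]\) by Jensen's inequality. For \(\beta=\mathbf1_{\{U\le R\}}\), they are at most \(\min\{U,R\}+\varepsilon|\nabla U|^2/2\), and \(\min\{U,R\}\) is Lipschitz. In each case their integral against \(\rho\) is at most \(\E\,\Gamma(Z_t)+o(1)\) for the corresponding \(\Gamma\).

\emph{Integration in space.} Since \(S\) pushes \(\rho\) to \(\pi_x\), for every \(A>0\),
\[
 \int\rho B\,U(S)\le Ad\,\E\,b(Z_t)
 +\bigl(\E\,b(Z_t)^2\bigr)^{1/2}\|(U-Ad)_+\|_{L^2(\pi_x)}.
\]
By~\eqref{eq:target}, the square of the last norm is at most \(8\cdot2^de^{-Ad/2}\). By~\eqref{eq:moments}, a universal choice of \(A\) makes the second term at most \(R/100\). The other two bounds in~\eqref{eq:moments} now give
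\begin{equation}\label{eq:differential}
 \begin{aligned}
 W''+\gamma W'&\le-\KL(\rho_t\|\pi_x)+\E\,\Gamma(Z_t)\\
 &\quad+\frac R{100}+Cd\bigl(1+\Ent_v(g_t)\bigr)+o(1).
 \end{aligned}
\end{equation}

\emph{Integration in time.} Multiply~\eqref{eq:differential} by \(\chi(t)=\min\{1,\gamma t,\gamma(T-t)\}\) and integrate over \([0,T]\). From~\eqref{eq:smoothing} and \(|u|^2\le2k\) we have \(|W'|\le2\sqrt{R\Ent_v(g_t)/m}+o(1)\). The singular part of the second derivative of \(W\) is nonpositive. Hence, by Cauchy--Schwarz and~\eqref{eq:dissipation},
\[
 \int_0^T\chi\,(W''+\gamma W')\dd t
 \ge\int_0^T(\gamma\chi-\chi')W'\dd t
 \ge-4R\sqrt{\gamma T/m}-o(1).
\]
Let \(\varepsilon\downarrow0\), using lower semicontinuity of relative entropy and Fatou's lemma. This bounds \(\int\chi\Ent_x(g_t)\dd t\). Adding \(\int\Ent_v(g_t)\dd t\le R/\gamma\), we obtain
\[
 \int_0^T\chi\Ent_\pi(g_t)\dd t
 \le\int_0^T\E\,\Gamma(Z_t)\dd t+\frac{RT}{100}+CdT
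 +\frac{CdR}\gamma+4R\sqrt{\frac{\gamma T}m}.
\]
The left side is at least \(T\Ent_\pi(g_T)-R/\gamma\). Divide by \(T\) and use \(d/\gamma+\gamma/m=1/\lambda\).
\end{proof}

\subsection{Events that are rare at equilibrium}\label{subsec:events}
Suppose that \(g_0\le e^R\), and that an event \(\mathcal A\), determined by the trajectory and its jump times in \([0,T]\), satisfies \(\PP_\pi(\mathcal A\mid Z_T)\le e^{-H}\) almost surely. The function \(\E_\pi[g_0(Z_0)\mathbf1_{\mathcal A}\mid Z_T=\cdot\,]\) is then bounded by both \(g_T\) and \(e^{R-H}\), and its integral is \(\PP(\mathcal A)\). Thus
\begin{equation}\label{eq:event}
 \int\min\{g_T,e^{R-H}\}\dd\pi\ge\PP(\mathcal A).
\end{equation}
Our two events are defined through nonnegative variables \(N\) bounded by the number of refreshments in \([0,T]\). If \(\gamma T\ge1\), such a variable has \(\E N^2\le2(\gamma T)^2\). For \(a>a'>0\), Cauchy--Schwarz then shows that
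\begin{equation}\label{eq:second-moment}
 \E N\ge a\gamma T\quad\text{implies}\quad
 \PP(N\ge a'\gamma T)\ge\tfrac12(a-a')^2.
\end{equation}

\begin{lemma}[Small uphill velocities]\label{lem:velocity}
Suppose \(\gamma T\ge1\) and \(\int_0^T\E\,\sigma(Z_t)\dd t\ge0.96\,T\). Then there is an event \(\mathcal A\) with
\[
 \PP(\mathcal A)\ge\frac1{100},\qquad
 \PP_\pi(\mathcal A\mid Z_T)\le e^{-\gamma T/200}.
\]
\end{lemma}

\begin{proof}
Let \(N\) be the sum of \(\sigma(Z_{t-})\) over the refreshment times \(t\le T\), and let \(\mathcal A=\{N\ge0.8\,\gamma T\}\). The compensation formula gives \(\E N\ge0.96\,\gamma T\), so the first bound follows from~\eqref{eq:second-moment}.

The number \(a=\Pi_v[(8/7)^\sigma]\) does not depend on \(x\). Since \(0\le\sigma\le1\) and
\[
 \Pi_v\sigma\le\frac12+\frac1{\sqrt{2\pi}}\int_0^{1/\sqrt2}(1-2z^2)\dd z<0.7,
\]
we have \(a\le1+\Pi_v\sigma/7\le1.1\). Condition on the refreshment times. Between them, the dynamics preserves \(\pi\). At each of them, weighting by \((8/7)^\sigma\) and redrawing the velocity maps \(\pi\) to \(a\pi\). Averaging over the Poisson number of refreshments gives
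\[
 \E_\pi[(8/7)^N\mid Z_T]=e^{(a-1)\gamma T}\le e^{\gamma T/10}.
\]
The second bound is Markov's inequality, because \(0.8\log(8/7)>0.105\).
\end{proof}

\begin{lemma}[Downhill flights]\label{lem:flights}
There is a universal constant \(q_0>1\) with the following property. Suppose \(\gamma T\ge2\), \(q(R)\ge q_0\), and \(\int_0^T\PP(U(X_t)\ge R/2)\dd t\ge0.92\,T\). Then there is an event \(\mathcal A\) with
\[
 \PP(\mathcal A)\ge c,\qquad
 \PP_\pi(\mathcal A\mid Z_T)\le e^{-c\gamma Tq(R)}.
\]
\end{lemma}

\begin{proof}
Put \(s_0=\min\{1/\gamma,\sqrt{mR}/(64Ld)\}\). As \(T\ge2s_0\), we can divide \([0,T]\) into blocks of equal length \(2s\), with \(s_0/2\le s\le s_0\). Set \(H=s\sqrt{mR}/2\). Then \(H\ge q(R)/256\), and we choose \(q_0\) so that \(H\ge400\).

Call a block \emph{descending} if its last jump is a refreshment in its first half, and \(U(X_t)\) decreases by at least \(H\) between that jump and the end of the block. Let \(N\) count the descending blocks, and let \(\mathcal A=\{N\ge\gamma T/400\}\).

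Consider a refreshment in the first half of a block, at a position with \(U(x)\ge R/2\). There \(|\nabla U(x)|^2\ge2mU(x)\ge mR\). With probability at least \(0.158-1/16>0.09\), the new velocity has \(v\cdot n\le-1\) and \(|v|^2\le16d\). For such a velocity and \(0\le r\le2s\),
\[
 v\cdot\nabla U(x+rv)\le-\sqrt{mR}+32Lds\le-\tfrac12\sqrt{mR}.
\]
The bounce rate vanishes on this segment. The block is therefore descending if it contains no later refreshment, which has probability at least \(e^{-2}\). The first halves of the blocks contribute at least \(0.42\,T\) to the integral in the hypothesis. Consequently,
\[
 \E N\ge0.09\,e^{-2}\cdot0.42\,\gamma T\ge\gamma T/200,
\]
and~\eqref{eq:second-moment} gives \(\PP(\mathcal A)\ge c\).

Now start a block from \(\pi\). On the event that it is descending, the Lebesgue density of its final state \((x,v)\) is at most
\[
 \gamma\int_s^{2s}\pi(x-rv,v)\,\mathbf1_{\{U(x-rv)\ge U(x)+H\}}\dd r
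 \le\gamma s\,e^{-H}\pi(x,v).
\]
Running one block, with weight \(e^H\) if it is descending, thus maps \(\pi\) to a measure bounded by \((1+\gamma s)\pi\). By the Markov property,
\[
 \E_\pi[e^{HN}\mid Z_T]\le(1+\gamma s)^{T/(2s)}\le e^{\gamma T/2}.
\]
Since \(H\ge400\), Markov's inequality gives \(\PP_\pi(\mathcal A\mid Z_T)\le e^{-\gamma TH/800}\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:drop}]
Take \(R_0=400\) and \(c_0\le1/400\). Suppose first that \(\Ent_\pi(g_T)\le0.99R\), and let \(a\) be the \(\mu_T\)-measure of \(\{g_T\le e^{R-\Delta(R)}\}\). Then
\[
 0.99R\ge(1-a)(R-\Delta(R))-1\ge R-aR-\Delta(R)-1.
\]
Hence \(a\ge1/200\), which proves~\eqref{eq:drop}.

Suppose now that \(\Ent_\pi(g_T)>0.99R\). Let \(C_0\) be the constant in~\eqref{eq:spacetime}. If \(R\le100C_0D\), then~\eqref{eq:lu-luo} with \(\delta=1/2\) gives \(\Ent_\pi(g_T)\le2e^{-cK_0}R+1/2\), a contradiction when \(K_0\) is large. Thus \(C_0d\le R/100\). We also require \(C_0/\sqrt{K_0}\le1/100\). Proposition~\ref{prop:spacetime} then shows that both time averages of \(\E\,\Gamma(Z_t)\) are at least \(0.96R\).

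For \(\Gamma=R\sigma\), this is the hypothesis of Lemma~\ref{lem:velocity}. For \(\Gamma=\min\{U,R\}\le\frac R2(1+\mathbf1_{\{U\ge R/2\}})\), it implies the integral hypothesis of Lemma~\ref{lem:flights}. Use the first lemma if \(q(R)<q_0\) and the second otherwise. In both cases~\eqref{eq:event} proves~\eqref{eq:drop} with a universal \(c_0\).
\end{proof}

\section{Entropy decay, mixing time, and query cost}\label{sec:closure}
Fix a universal \(K\ge K_0\) such that \(e^{1/K}(1-c_0^2/3)\le1-c_0^2/4\). In the proof of Theorem~\ref{thm:master} we take \(T=K/\lambda\), so that \(\gamma T\ge K\). Define the weight
\[
 w(r)=\exp\int_0^r\frac{\dd s}{\gamma Tq(s)}.
\]
By~\eqref{eq:q-tau} and \(q\ge1\),
\begin{equation}\label{eq:weight}
 1\le w(r)\le e^{\lambda\tau(r)},\qquad w(r+1)\le e^{1/K}w(r).
\end{equation}
Let \(E_g(r)=\int(g-e^r)_+\dd\pi\) be the mass above height \(e^r\), and let \(\psi(y)=\min\{y^2,|y|\}\). We measure the large and moderate values of a density by
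\[
 \mathcal V(g)=\int_{R_0}^\infty w(r)E_g(r)\dd r,\qquad
 \mathcal D(g)=\int\psi(g-1)\dd\pi.
\]
The functional \(\mathcal V\) is nonincreasing in time. For \(y\ge e^{R_0}\), the integral \(\int_{R_0}^\infty(y-e^r)_+\dd r\) lies between \(y(\log y-R_0-1)\) and \(y\log y\). Moreover, \(\psi(y-1)\le C\Phi(y)\) for all \(y\ge0\), and the two are comparable on bounded intervals. Hence \(\mathcal H=\mathcal V+\mathcal D\) satisfies
\begin{equation}\label{eq:equivalence}
 c\Ent_\pi(g)\le\mathcal H(g)\le C\int\Phi(g)\,w(\log_+g)\dd\pi.
\end{equation}

\begin{lemma}[Large values]\label{lem:large}
For every bounded probability density \(g_0\),
\[
 \mathcal V(g_T)\le(1-c_0^2/4)\mathcal V(g_0)+C\mathcal D(g_0).
\]
\end{lemma}

\begin{proof}
Fix \(r\ge R_0\), put \(r^+=r+\Delta(r)\), and decompose
\[
 g_0=\min\{g_0,e^r\}+f+(g_0-e^{r^+})_+.
\]
Then \(0\le f\le e^{r^+}\), and \(f\) has mass \(a=E_{g_0}(r)-E_{g_0}(r^+)\le1\). If \(a>0\), apply Proposition~\ref{prop:drop} to \(f/a\) with \(R=r^++\log(1/a)\). Since \(\Delta(R)\ge\Delta(r)\), the function \(f'=\min\{\mathcal P_T^*f,e^r\}\) has mass at least \(c_0a\). This also holds if \(a=0\). From
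\[
 g_T\le2e^r+(\mathcal P_T^*f-f')+\mathcal P_T^*(g_0-e^{r^+})_+
\]
we conclude that
\begin{equation}\label{eq:excess}
 E_{g_T}(r+1)\le(1-c_0)E_{g_0}(r)+c_0E_{g_0}(r^+).
\end{equation}

The map \(r\mapsto r^+\) is locally Lipschitz, with derivative at least \(1\), and \(r^+\le2r\). Almost everywhere on the set where \(\Delta(r)=c_0r\), its derivative is \(1+c_0\). Elsewhere \(\Delta(r)=c_0\gamma Tq(r)\), and \(q(r^+)\le2q(r)\) gives \(w(r^+)\ge e^{c_0/2}w(r)\). In both cases,
\[
 w(r^+)\frac{\dd r^+}{\dd r}\ge(1+c_0/2)\,w(r).
\]
Multiply~\eqref{eq:excess} by \(w(r)\), integrate, and change variables. With~\eqref{eq:weight}, this yields
\[
 \int_{R_0+1}^\infty wE_{g_T}\dd r
 \le e^{1/K}\Bigl(1-c_0+\frac{c_0}{1+c_0/2}\Bigr)\mathcal V(g_0)
 \le(1-c_0^2/4)\mathcal V(g_0).
\]
The integral over \([R_0,R_0+1]\) is at most \(w(R_0+1)E_{g_0}(R_0)\le C\mathcal D(g_0)\).
\end{proof}

\begin{lemma}[Moderate values]\label{lem:moderate}
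For every \(\eta>0\) there is \(K_\eta\), depending only on \(\eta\), such that \(\mathcal D(g_t)\le\eta\mathcal H(g_0)\) for all \(t\ge K_\eta/\lambda\).
\end{lemma}

\begin{proof}
For \(A>1\), write \(g_0-1=f_1+f_2\), where \(f_1\) and \(f_2\) are obtained by centering \(\min\{g_0,A\}\) and \((g_0-A)_+\). Since \(\Phi''\ge1/A\) on \((0,A]\) and \(\Phi'\ge\log A\) on \([A,\infty)\),
\[
 \|f_1\|^2\le2A\Ent_\pi(g_0),\qquad
 \|f_2\|_{L^1(\pi)}\le\frac2{\log A}\Ent_\pi(g_0).
\]
Now use \(\psi(y+z)\le4y^2+2|z|\), the decay~\eqref{eq:L2} for \(f_1\), and \(L^1\) contraction for \(f_2\). Together with~\eqref{eq:equivalence}, these give
\[
 \mathcal D(g_t)\le C\Bigl(Ae^{-c\lambda t}+\frac1{\log A}\Bigr)\mathcal H(g_0).
\]
Choose \(A\) first and then \(K_\eta\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Assume first that \(g_0\) is bounded. Let \(s=K_\eta/\lambda\). Apply Lemma~\ref{lem:large} to \(g_s\), and Lemma~\ref{lem:moderate} at the times \(s\) and \(s+T\). We obtain
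\[
 \mathcal H(g_{s+T})\le(1-c_0^2/4+C\eta)\mathcal H(g_0).
\]
A universal choice of \(\eta\) makes the factor at most \(1-c_0^2/8\). Iteration, \eqref{eq:equivalence}, and monotonicity of entropy give a universal \(c_1>0\) with
\begin{equation}\label{eq:weighted}
 \Ent_\pi(g_t)\le Ce^{-c_1\lambda t}\mathcal H(g_0).
\end{equation}

For general \(g_0\), fix \(t\) and set
\[
 \Omega=\{g_0>2,\ \tau(\log_+g_0)>c_1t\},\qquad
 f=(g_0-1)\mathbf1_\Omega,\qquad a=\int f\dd\pi.
\]
Then \(a\le1\) and \(a\le C\int_\Omega\Phi(g_0)\dd\pi\). The functions \(\tilde g=g_0-f+a\) and \(\hat g=1+f-a\) are probability densities with sum \(1+g_0\), and \(\tilde g\) is bounded because \(\tau(R)\to\infty\). The elementary inequality \(\Phi(y)\le8\Phi((1+y)/2)\), convexity, and~\eqref{eq:weighted} give
\[
 \Ent_\pi(g_t)\le4\Ent_\pi(\mathcal P_t^*\tilde g)+4\Ent_\pi(\mathcal P_t^*\hat g)
 \le Ce^{-c_1\lambda t}\mathcal H(\tilde g)+4\Ent_\pi(\hat g).
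\]
We have \(1\le\hat g\le g_0\) on \(\Omega\) and \(\hat g=1-a\) elsewhere, so \(\Ent_\pi(\hat g)\le\int_\Omega\Phi(g_0)\dd\pi+a\). Next, \(\psi(\tilde g-1)\le4\psi(g_0-1)\mathbf1_{\Omega^c}+4a\). The set \(\{\tilde g>e^{R_0}\}\) is contained in \(\Omega^c\), and \(\tilde g\le2g_0\) on it. Estimating \(\mathcal V(\tilde g)\) as in~\eqref{eq:equivalence} and using~\eqref{eq:weight}, we arrive at
\[
 \Ent_\pi(g_t)\le C\int_\Omega\Phi(g_0)\dd\pi
 +C\int_{\Omega^c}\Phi(g_0)\,e^{\lambda(\tau(\log_+g_0)-c_1t)}\dd\pi.
\]
On \(\Omega^c\), either \(\tau(\log_+g_0)\le c_1t\), or \(g_0\le2\) and \(\lambda\tau(\log_+g_0)\le1\). This proves~\eqref{eq:master}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mixing}]
If \(\int g_0^2\dd\pi\le e^R\), then \(\Ent_\pi(g_0)\le R\). For \(R'\ge1\), the set \(\{g_0>e^{R'}\}\) contributes at most \(R'e^{R-R'}\le e^{R-R'/2}\) to \(\int\Phi(g_0)\dd\pi\). Hence~\eqref{eq:master} gives
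\[
 \Ent_\pi(g_t)\le CRe^{-\lambda(ct-\tau(R'))}+Ce^{R-R'/2}.
\]
Take \(R'=2R+2\log(2C/\delta)\), so that the second term is \(\delta/2\). The function \(\tau\) is concave and vanishes at zero, hence is subadditive. Thus \(\tau(R')\le2\tau(R)+2\gamma^{-1}\log(2C/\delta)\). Since \(\gamma\ge\lambda\), the first term is at most \(\delta/2\) at the time in~\eqref{eq:upper}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cold}]
The inequalities \(m|x|^2/2\le U\le L|x|^2/2\) give \(g_0\le\kappa^{d/2}\). By~\eqref{eq:bounded}, for any \(\gamma\), the entropy is at most \(\delta\) at time
\[
 T=C\left[\frac{d(\ell+\log\kappa)}\gamma+\frac{\gamma\ell}m\right].
\]
The two choices of \(\gamma\) give the two stated times. By~\cite[Proposition~9]{LuLuoThinning}, windowed thinning from this initial law, with windows of length \((Ld)^{-1/2}\), uses at most \(5\sqrt{Ld}\,T\) expected gradient queries whenever \(T\ge\max\{L^{-1/2},\gamma/(4L)\}\). This condition holds because \(T\ge1/\lambda\ge\max\{\sqrt{d/m},\gamma/m\}\).
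\end{proof}

\section{Lower bounds for the Gaussian target}\label{sec:lower}
Rescaling space and time, we take \(m=1\) and \(U=|x|^2/2\). We first bound the drift of the radius, using the one-dimensional reduction of~\cite{BVD,BKR}. The radius then serves as an approximate eigenfunction, as in Wilson's method~\cite{Wilson}.

\begin{lemma}[Radial drift]\label{lem:radial}
Run the process without refreshment from \(X_0=x\) and \(V_0\sim\varphi_d\). Put \(y=|x|^2-d\). There is a universal \(C_1\) such that, for all \(s\ge0\),
\begin{align}
 \bigl|\E|X_s|^2-|x|^2\bigr|&\le C_1\min\{s^2,1/d\}\,(|y|+\sqrt d),\label{eq:drift}\\
 \bigl|\E|X_s|^2-|x|^2\bigr|&\le C_1s\sqrt{d+|x|^2}.\label{eq:speed}
\end{align}
\end{lemma}

\begin{proof}
The speed \(\omega=|V_s|\) is constant. Define \(\zeta\) by \(X_s\cdot V_s=\omega\,\zeta_{\omega s}\). It is independent of \(\omega\), has generator
\[
 \mathcal Gf(z)=f'(z)+z_+[f(-z)-f(z)],
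\]
and preserves \(N(0,1)\). Also \(\E\zeta_0^2=|x|^2/d\), and \(|X_s|^2-\zeta_{\omega s}^2\) is constant.

For \(f(z)=\cosh z+\frac12\sinh z\) we have \(\mathcal Gf+f=\frac32e^z-z_+\sinh z\le C\). As \(f\) is comparable to \(e^{|z|}\), it follows that \(\E e^{|\zeta_r|-|\zeta_0|}\le C\). Therefore
\begin{equation}\label{eq:zeta}
 \sup_r\E\zeta_r^2\le C(1+|x|^2/d).
\end{equation}
Since \(\frac{\dd}{\dd s}\E|X_s|^2=2\E[\omega\zeta_{\omega s}]\), this proves~\eqref{eq:speed}.

We claim that, for \(p(z)=z^2-1\) and for \(p(z)=2z_+^2-1\),
\begin{equation}\label{eq:zeta-close}
 \sup_r|\E\,p(\zeta_r)|\le C(|y|+\sqrt d)/d.
\end{equation}
If \(d\le3\) or \(|y|\ge d/2\), this follows from~\eqref{eq:zeta}. Otherwise, \(\sqrt d\,\zeta_0/|x|\) has density
\[
 \frac{\Gamma(d/2)}{\sqrt{\pi d}\,\Gamma((d-1)/2)}
 \Bigl(1-\frac{z^2}d\Bigr)_+^{(d-3)/2}
 \le e^{9/(2d)}\frac{e^{-z^2/2}}{\sqrt{2\pi}}.
\]
Here the prefactor is at most \((2\pi)^{-1/2}\), and the ratio to the Gaussian density is largest at \(z^2=3\). The law of \(\zeta_0\) is thus bounded by \(e^{9/(2d)}N(0,1+y/d)\). Its \(\chi^2\)-divergence from \(N(0,1)\) is at most
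\[
 e^{9/d}(1-y^2/d^2)^{-1/2}-1\le C(d+y^2)/d^2.
\]
This divergence is nonincreasing in \(r\), and both functions \(p\) have Gaussian mean zero. Cauchy--Schwarz proves~\eqref{eq:zeta-close}.

The first choice of \(p\) and the conservation law give~\eqref{eq:drift} with the factor \(1/d\). The second gives it with the factor \(s^2\), because the derivative of \(\E|X_s|^2\) vanishes at \(s=0\) and its second derivative is \(2\E[\omega^2(1-2(\zeta_{\omega s})_+^2)]\).
\end{proof}

\begin{lemma}[Persistence of the radius]\label{lem:persistence}
Suppose \(D\ge16C_1\) and \(g_0\) depends only on \(x\). For either sign,
\[
 \Ent_\pi(g_t)\ge\frac{c\,e^{-C\lambda t}}{\sqrt d}\,
 \E\bigl[\pm(|X_0|^2-d)\bigr]-2.
\]
\end{lemma}

\begin{proof}
Put \(\Psi(x)=\sqrt d+(\pm(|x|^2-d))_+\) and \(\theta(s)=(1-C_1\min\{s^2,1/d\})_+\). In the setting of Lemma~\ref{lem:radial}, we have \(\E\Psi(X_s)\ge\theta(s)\Psi(x)\). This follows from~\eqref{eq:drift} if \(\pm y\ge0\), and from \(\Psi\ge\sqrt d\) otherwise.

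Let \(s_1,s_2,\ldots\) be the waiting times between refreshments. Condition on them and iterate the last bound. As \(\theta\le1\) is nonincreasing, we obtain for every \(j\)
\[
 \E\Psi(X_t)\ge\E\bigl[\theta(s_1)\cdots\theta(s_j)
 \mathbf1_{\{s_1+\dots+s_j>t\}}\bigr]\,\E\Psi(X_0).
\]
The mean \(\bar\theta=\E\theta(s_1)\) is at least \(1-4C_1/D\ge3/4\). Reweight each \(s_i\) by \(\theta/\bar\theta\). Under the new law, it exceeds \(1/(4\gamma)\) with probability at least \(e^{-1/4}-1/4>1/2\). For \(j=\lfloor8\gamma t\rfloor+1\), the sum therefore exceeds \(t\) with probability at least \(1/2\). Hence
\[
 \E\Psi(X_t)\ge\tfrac12\bar\theta^{\,j}\,\E\Psi(X_0)\ge ce^{-C\lambda t}\E\Psi(X_0).
\]
Finally, \(\int e^{a(|x|^2-d)}\dd\pi\le e^{2da^2}\) for \(|a|\le1/4\), so \(\log\int e^{\Psi/(4\sqrt d)}\dd\pi\le2\). Entropy duality completes the proof.
\end{proof}

Lemma~\ref{lem:persistence} says nothing once the entropy is small. For a nonreversible process, slow decay up to one time need not continue at later times. Here it does, because of velocity reversal.

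\begin{lemma}[Slow decay continues]\label{lem:doubling}
Let \(f=\Pi_vf\) have mean zero and norm one, and let \(0<\nu\le\gamma/16\). If \(\|\mathcal P_{t_0}^*f\|\ge2e^{-\nu t_0}\), then \(\|\mathcal P_t^*f\|\ge2e^{-2\nu t}\) for all \(t\ge t_0\).
\end{lemma}

\begin{proof}
Write \(f_t=\mathcal P_t^*f\). Call a time \(s\) good if \(\|f_s-\Pi_vf_s\|\le\|f_s\|/2\). The good times form a closed set containing zero. At a good time,
\[
 \|f_{2s}\|\ge\langle\mathsf Vf,f_{2s}\rangle
 =\langle\mathsf Vf_s,f_s\rangle
 \ge\|f_s\|^2-2\|f_s-\Pi_vf_s\|^2\ge\tfrac12\|f_s\|^2.
\]
Suppose \(\|f_t\|\ge2e^{-\nu t}\), and let \(s\) be the last good time in \([0,t]\). By~\eqref{eq:energy},
\[
 1\ge\|f_s\|\ge e^{\gamma(t-s)/4}\|f_t\|\ge2e^{\gamma(t-s)/4-\nu t}.
\]
It follows that \(s\ge3t/4\) and \(\|f_s\|\ge2e^{-\nu s}\). Thus \(t'=2s\) lies in \([3t/2,2t]\) and again satisfies \(\|f_{t'}\|\ge2e^{-\nu t'}\). By iteration, every interval \([t,2t]\) with \(t\ge t_0\) contains such a time. The norm is nonincreasing, so the lemma follows.
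\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\emph{Initial laws.} By the central limit theorem, \(p_0=\inf_d\pi_x(|x|^2\ge d)\) is positive. Put
\[
 \epsilon=p_0\max\{\sqrt{R/d},R/d\},\qquad
 A=\{|x|^2\ge(1+\epsilon)d\}.
\]
The law \(N(0,(1+\epsilon)\Id)\) gives \(A\) mass at least \(p_0\). Its entropy relative to \(\pi_x\) is at most \(\frac d2\min\{\epsilon^2,\epsilon\}\le p_0R/2\). Data processing gives \(p_0\log(1/\pi_x(A))\le p_0R/2+\log2\). For large \(R\), the density \(g^R=\mathbf1_A/\pi_x(A)\) is therefore bounded by \(e^R\). On its support,
\begin{equation}\label{eq:support}
 |x|^2-d\ge p_0\max\{\sqrt{Rd},R\}.
\end{equation}

\emph{The logarithmic term for large \(D\).} If \(D\ge16C_1\) and \(g_0=g^R\), Lemma~\ref{lem:persistence} gives \(\Ent_\pi(g_t)\ge c\sqrt R\,e^{-C\lambda t}-2\). Hence \(\Tmix(R,\delta)\ge c\lambda^{-1}\log R\) for large \(R\).

The same bound provides a universal \(R_1\ge2\) such that \(\Ent_\pi(g_{1/\lambda})\ge1\) for \(g_0=g^{R_1}\). For this solution,
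\[
 1\le\|g_{1/\lambda}-1\|\le\|g_0-1\|\le e^{R_1/2}.
\]
Assume \(D\ge D_0:=16\max\{C_1,R_1\}\). Lemma~\ref{lem:doubling} applies to the normalization of \(g_0-1\), with \(t_0=1/\lambda\) and \(\nu=R_1\lambda\). Since \(g_t\le e^{R_1}\), for \(t\ge1/\lambda\) we get
\[
 \Ent_\pi(g_t)\ge\tfrac12e^{-R_1}\|g_t-1\|^2\ge e^{-5R_1\lambda t}.
\]
Thus \(\Tmix(R,\delta)\ge c\lambda^{-1}\log(1/\delta)\) for \(R\ge R_1\).

\emph{The logarithmic term for \(D<D_0\).} We use conservation of speed, as in~\cite{LuLuoRenyi}. Let \(g_0=e^R\mathbf1_{\{|v|\ge v_0\}}\), with \(v_0\) chosen to give mass one. The speed at time \(t\) has relative density \(1-a+ag_0\), where \(a=e^{-\gamma t}\). Since \(\Phi(1+az)\ge a^2\Phi(1+z)\) for \(z\ge0\),
\[
 \Ent_\pi(g_t)\ge a^2e^{-R}\Phi(e^R)\ge(R-1)e^{-2D_0\lambda t}.
\]
For all \(D\), we have now shown that \(\Tmix(R,\delta)\ge c\lambda^{-1}\log(R/\delta)\).

\emph{The square-root term.} If \(R\le12d/p_0\), the previous bound suffices, because \(\lambda^{-1}\ge\sqrt d\). Otherwise take \(g_0=g^R\). Entropy duality gives
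\begin{equation}\label{eq:position}
 \int|x|^2g\dd\pi\le4\Ent_\pi(g)+2d
\end{equation}
for every probability density \(g\). Conditionally on the refreshment times, the law of the position at each of them is bounded by \(e^R\pi_x\), so its second moment is at most \(CR\). Sum~\eqref{eq:speed} over the intervals between refreshments and use~\eqref{eq:support}. This yields \(\E|X_t|^2\ge p_0R-Ct\sqrt R\). For \(t\le c\sqrt R\), inequality~\eqref{eq:position} gives \(\Ent_\pi(g_t)\ge p_0R/8-d/2\ge1\). This completes the proof of~\eqref{eq:lower}.

\emph{The cold start.} Here \(\E[d-|X_0|^2]\ge d/2\), and \(D\ge d\ge16C_1\) if \(d\) is large. Lemma~\ref{lem:persistence} gives \(\Ent_\pi(g_t)\ge c\sqrt d\,e^{-C\lambda t}-2\), and \(\lambda\le d^{-1/2}\) for every \(\gamma\).
\end{proof}

\appendix
\section{Second variation for the smoothed law}\label{sec:variation}
Formula~\eqref{eq:variation} is a version of the acceleration inequality of~\cite{Lu,LiLu,LuLuoEntropy}. We give a proof in the form needed here, in which the law is smoothed and the target is not.

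\begin{lemma}[Second variation]\label{lem:variation}
Suppose \(0<\alpha\le g_0\le e^R\) and \(\varepsilon>0\). In the notation of the proof of Proposition~\ref{prop:spacetime}, \(W\) is semiconcave on \([0,T]\), and~\eqref{eq:variation} holds for almost every \(t\).
\end{lemma}

\begin{proof}
Bounds in this proof may depend on all parameters, but are uniform in \(t\in[0,T]\).

\emph{Moment equations.} Let \(\phi_\varepsilon\) be the density of \(N(0,\varepsilon\Id)\). Since \(\mu_t\le e^R\pi\), Dynkin's formula applies to \(\phi_\varepsilon(y-x)\) and \(v\phi_\varepsilon(y-x)\), and continuous functions of polynomial growth have expectations that are continuous in time. Hence \(\rho>0\) and \(\rho u\) are \(C^1\) in \((t,y)\), the field \(\rho\Sigma\) is \(C^1\) in \(y\), and
\[
 \partial_t\rho+\dv(\rho u)=0,\qquad
 \partial_t(\rho u)+\dv\bigl(\rho(u\otimes u+\Sigma)\bigr)=-\gamma\rho u-\rho F.
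\]
The acceleration \(a=\partial_tu+(u\cdot\nabla)u\) therefore satisfies
\begin{equation}\label{eq:acceleration}
 \rho a=-\dv(\rho\Sigma)-\gamma\rho u-\rho F.
\end{equation}

The conditional law of \(V_t\) given \(X_t\) is bounded by \(\alpha^{-1}e^R\varphi_d\). Thus \(u\) and \(\Sigma\) are bounded. Moreover, each component of \(\rho\), \(\rho u\), and \(\rho(u\otimes u+\Sigma)\) has the form \(f(y)=\E[f_0(X_t)\phi_\varepsilon(y-X_t)]\) with \(f_0\) bounded. By Cauchy--Schwarz,
\[
 \int\frac{|\nabla f|^2}\rho
 \le\|f_0\|_\infty^2\int\frac{|\nabla\phi_\varepsilon|^2}{\phi_\varepsilon}
 =\frac d\varepsilon\|f_0\|_\infty^2.
\]
The product rule now bounds \(\rho^{-1}\dv(\rho\Sigma)\) in \(L^2(\rho)\). The field \(F\) is bounded in \(L^2(\rho)\) by Jensen's inequality and \(\mu_t\le e^R\pi\). Hence \(a\) is bounded in \(L^2(\rho)\).

\emph{Semiconcavity.} The bounded \(C^1\) field \(u\) has a global flow \(\Xi_t\), which pushes \(\rho_0\) to \(\rho_t\). As a curve in \(L^2(\rho_0)\), the flow has the Lipschitz derivative \(u_t\circ\Xi_t\) and, for almost every \(t\), the second derivative \(a_t\circ\Xi_t\). We have
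\[
 W(t)=\min_\Theta\tfrac12\|\Xi_t-\Theta\|_{L^2(\rho_0)}^2,
\]
where \(\Theta\) ranges over the maps pushing \(\rho_0\) to \(\pi_x\). The minimum is attained at \(S_t\circ\Xi_t\). The functions being minimized have uniformly bounded first and second derivatives, so \(W\) is Lipschitz and semiconcave. At almost every \(t\), both \(W\) and \(\Xi\) have second-order expansions. Comparing \(W\) with the function that attains the minimum at such a time gives
\[
 W'=\int\rho\,\xi\cdot u,\qquad
 W''\le\int\rho\,(|u|^2+\xi\cdot a).
\]

\emph{Integration by parts.} Since \(\rho>0\), the map \(S\) is the gradient of a finite convex function on \(\mathbb R^d\). Its distributional derivative is \(J\dd y\) plus a positive semidefinite singular measure. Take smooth compactly supported cutoffs \(\chi_j\uparrow1\) with \(\chi_j\ge0\) and \(\|\nabla\chi_j\|_\infty\to0\). As \(\rho\Sigma\) is \(C^1\) and positive semidefinite,
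\[
 -\int\chi_j\,\xi\cdot\dv(\rho\Sigma)
 \le\int\chi_j\rho\,[\tr\Sigma-\tr(\Sigma J)]
 +\int\rho\,\xi\cdot\Sigma\nabla\chi_j.
\]
Because \(\xi\in L^2(\rho)\), the left side converges and the last term tends to zero. Monotone convergence applies to \(\tr\Sigma\) and to \(\tr(\Sigma J)\ge0\). Combining the limit with~\eqref{eq:acceleration} proves~\eqref{eq:variation}.
\end{proof}

\end{document}
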